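\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\title{On-line Ramsey numbers of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\maketitle

\begin{abstract}
The size Ramsey number $\hat{r}(G)$ is the least number of edges in a graph every two-colouring of which contains a monochromatic copy of $G$. The on-line Ramsey number $\tilde{r}(G)$ is the number of edges needed when the colour of each edge is seen before the next one is chosen. R\"odl conjectured that $\tilde{r}(K_t) = o(\hat{r}(K_t))$. We prove the corresponding statement for all complete bipartite graphs, showing that there is a constant $C$ such that
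\[\tilde{r}(K_{s,t}) \leq \frac{C}{\log s}\, \hat{r}(K_{s,t})\]
whenever $2 \leq s \leq t$. This follows from the new bound
\[\tilde{r}(K_{s,t}) \leq C s\, 2^s (t - s + \log s),\]
which for $s = t$ improves a bound of Conlon by a factor of $t^{3/2 - o(1)}$. The conjecture for cliques remains open.
\end{abstract}

\section{Introduction}

A graph $H$ is Ramsey for $G$ if every red/blue colouring of the edges of $H$ contains a monochromatic copy of $G$. The fewest vertices such an $H$ can have is the Ramsey number $r(G)$. The fewest edges it can have is the size Ramsey number $\hat{r}(G)$ of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS78}.

Beck \cite{B93} and Kurek and Ruci\'nski \cite{KR05} turned the second definition into a game. In each round Builder joins two non-adjacent vertices from an infinite supply and Painter gives the new edge a colour. The on-line Ramsey number $\tilde{r}(G)$ is the least number of rounds in which Builder can be sure of obtaining a monochromatic $G$. Builder is free to ignore the colours and draw a Ramsey graph, so $\tilde{r}(G) \leq \hat{r}(G)$. The question is how much he gains by looking.

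For cliques, a conjecture of R\"odl (see \cite{KR05}) says that he gains an unbounded factor, that is,
\[\tilde{r}(K_t) = o(\hat{r}(K_t)).\]
Conlon \cite{C09} proved that the gain is exponential for infinitely many $t$. For general $t$, Gonz\'alez, He and Zheng \cite{GHZ} showed how to save on the order of $r(K_t) \log r(K_t)$ of the $\hat{r}(K_t) = \binom{r(K_t)}{2}$ edges. We do not settle R\"odl's conjecture here. We answer the same question for the other classical family of dense graphs, the complete bipartite graphs.

For $s \leq t$, the size Ramsey number of $K_{s,t}$ is known to satisfy
\begin{equation} \label{Size}
c\, s^{2 - s/t}\, t\, 2^s \leq \hat{r}(K_{s,t}) \leq C s^2\, t\, 2^s
\end{equation}
for some absolute constants $c, C > 0$. The upper bound is from \cite{EFRS78}. The lower bound is a theorem of Conlon, Fox and Wigderson \cite{CFW}, extending work of Erd\H{o}s and Rousseau \cite{ER93} and Pikhurko \cite{P02}. In the on-line setting, Conlon \cite{C09} showed that
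\[\tilde{r}(K_{t,t}) \leq C\, 2^t\, t^{5/2} \log^{1/2} t.\]
This lies between the two bounds in (\ref{Size}), so it leaves open whether Builder gains more than a constant factor. Our main result says that he does, however the two part sizes are related.

\begin{theorem} \label{IntroMain}
There is a constant $C$ such that, for all $2 \leq s \leq t$,
\[\tilde{r}(K_{s,t}) \leq \frac{C}{\log s}\, \hat{r}(K_{s,t}).\]
The factor $1/\log s$ may be replaced by $(\log s)/s$ when $t = s$ and by $1/s$ when $t \geq s \log s$.
\end{theorem}

We deduce this from an explicit bound.

\begin{theorem} \label{IntroSpec}
There is a constant $C$ such that, for all $2 \leq s \leq t$,
\[\tilde{r}(K_{s,t}) \leq C s\, 2^s (t - s + \log s).\]
In particular, $\tilde{r}(K_{t,t}) \leq C\, 2^t\, t \log t$.
\end{theorem}

The argument works for any fixed number $q$ of colours. We write $\tilde{r}_q$ and $\hat{r}_q$ for the $q$-colour versions of the two parameters. Conlon's bound in this setting is $\tilde{r}_q(K_{t,t}) = O(q^t\, t^{3-1/q} \log^{1/q} t)$, and ours is $O(q^t\, t^{2-2/q} \log t)$. This is again enough to separate the two parameters.

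\begin{theorem} \label{IntroColours}
For every $q \geq 2$ there is a constant $C$ such that, for all $t \geq 2$,
\[\tilde{r}_q(K_{t,t}) \leq C\, t^{-2/q} \log t \cdot \hat{r}_q(K_{t,t}).\]
\end{theorem}

Builder's strategy combines two known devices. The first, used for cliques in \cite{C09}, is to make some Erd\H{o}s--Szekeres steps before drawing a dense graph. The second is to complete a nearly finished copy of $K_{s,t}$ by exchanging the roles of its two sides. This goes back to F\"uredi \cite{F96}, was adapted to Ramsey numbers by Conlon \cite{C08}, and underlies the on-line bound in \cite{C09}. For the ordinary bipartite Ramsey number, the bound of \cite{C08} has recently been improved to $O(2^t)$ by Mubayi \cite{M26} and Person \cite{P26}. We do not use these results.

The main difficulty in the on-line game is that Painter may change her preferred colour from one stage to the next. In Section 2 we show that the opening steps help Builder whichever colours they receive. In Section 3 we arrange the exchange of sides so that a change of colour costs him very little. Theorems \ref{IntroMain} and \ref{IntroColours} are deduced in Section 4.

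Logarithms without a subscript are natural. The number of colours $q \geq 2$ is fixed, and all constants, including the point from which $s$ counts as large, may depend on it. We have not tried to optimise them.

\section{One large part}

Our only tool is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}, in the following form.

\begin{lemma} \label{KST}
Let $G$ be a bipartite graph with parts $A$ and $B$ and density at least $p$, and let $r \leq p|A|$ be a positive integer. Then some $r$ vertices of $A$ have at least
\[\left(p - \frac{r}{|A|}\right)^r |B|\]
common neighbours in $B$.
\end{lemma}

\begin{proof}
Choose an $r$-element subset of $A$ uniformly at random. If $v \in B$ has $p_v |A|$ neighbours, the probability that it is joined to the whole subset is
\[\binom{p_v|A|}{r} \Big/ \binom{|A|}{r} \geq \max\left(p_v - \frac{r}{|A|},\, 0\right)^r.\]
The right-hand side is a convex non-decreasing function of $p_v$, and the average of the $p_v$ is at least $p$. By Jensen's inequality, the expected number of common neighbours is therefore at least $(p - r/|A|)^r|B|$.
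\end{proof}

We will also use several times that
\begin{equation} \label{Exp}
(1+y)^r \geq \exp(ry - ry^2) \qquad \mbox{for } |y| \leq 1/2 \mbox{ and } r \geq 0.
\end{equation}

The upper bound in (\ref{Size}) comes from joining about $s^2$ vertices to a set of about $2^s t$ vertices and applying Lemma \ref{KST}. On-line, Builder can first take $k$ vertices one at a time, each time passing to the largest monochromatic neighbourhood. These steps are cheap, since each involves one vertex rather than $s^2$. We will see that each of them, whatever its colour, divides the size needed for the final set by $q^{1/q}$. Taking $q^k \approx s^2$ balances the cost of the two stages.

\begin{theorem} \label{OneSide}
There is a constant $C$ such that, for all positive integers $s$ and $m$,
\[\tilde{r}_q(K_{s,m}) \leq C s^{2 - 2/q} q^s m.\]
\end{theorem}

\begin{proof}
Since $K_{s,m} \subseteq K_{s',m}$ for $s \leq s'$, we may, by increasing $C$, assume that $s$ is large. Let
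\[k = \lceil 2 \log_q s \rceil \qquad \mbox{and} \qquad n = \lceil e^{q+1} q^{s - k/q} m \rceil,\]
so that $s^2 \leq q^k \leq q s^2$.

Builder starts with a set $V_0$ of $q^k n$ vertices. For $i = 1, \dots, k$ in turn, he joins a new vertex $v_i$ to all of $V_{i-1}$ and picks a set $V_i \subseteq V_{i-1}$ of size $|V_{i-1}|/q$ whose edges to $v_i$ all have the same colour. Call this the colour of $v_i$. Then $|V_k| = n$, and every edge between $v_i$ and $V_k$ has the colour of $v_i$. Let $k_c$ be the number of the $v_i$ of colour $c$, so that $\sum_c k_c = k$.

Next Builder takes a set $A$ of $s^2$ new vertices and draws every edge between $A$ and $V_k$. Let $p_c$ be the density of colour $c$ among these edges and put
\[x_c = \left(\frac{k}{q} - k_c\right) \frac{\log q}{s}.\]
The $x_c$ sum to zero and the $p_c$ sum to one. Hence there is a colour $c$ with $p_c \geq (1 + x_c)/q$. Fix such a colour, and let $r = s - k_c$ and $y = x_c - q/s$. As $|y| = O(\log s / s)$ and $s$ is large, we have $|y| \leq 1/2$ and $k|y| + sy^2 \leq 1$.

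Apply Lemma \ref{KST} to the edges of colour $c$ between $A$ and $V_k$, noting that
\[p_c - \frac{r}{|A|} \geq \frac{1 + x_c}{q} - \frac{1}{s} = \frac{1+y}{q}.\]
We obtain $r$ vertices of $A$ whose common neighbourhood in colour $c$ contains at least $n q^{-r} (1+y)^r$ vertices of $V_k$. Now
\[ry - ry^2 \geq sy - k|y| - sy^2 \geq \left(\frac{k}{q} - k_c\right) \log q - q - 1.\]
By (\ref{Exp}), the common neighbourhood therefore has size at least
\[n\, q^{k_c - s}\, q^{k/q - k_c}\, e^{-q-1} = n\, q^{k/q - s}\, e^{-q-1} \geq m.\]
Adding the $k_c$ vertices $v_i$ of colour $c$ to these $r$ vertices gives a copy of $K_{s,m}$ in colour $c$.

The first stage uses $|V_0| + \dots + |V_{k-1}| \leq 2 q^k n \leq 2 q s^2 n$ edges and the second uses $s^2 n$. Since
\[n \leq 2 e^{q+1} q^{s - k/q} m \leq 2 e^{q+1} s^{-2/q} q^s m,\]
the total is at most $2(2q+1) e^{q+1} s^{2-2/q} q^s m$.
\end{proof}

\section{Parts of comparable size}

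When $t \geq 2s$, Theorem \ref{OneSide} already has the form we want. For smaller $t$, we need to replace the factor $t$ by $t - s + \log s$.

Builder first uses Theorem \ref{OneSide} to obtain, say, a red $K_{s-j,s^2}$, where $j$ has order $\log s$. He then joins the $s^2$ vertices on its large side to a new set $N$, in which he looks for the $j$ missing vertices. The obvious way to find them is to select $t$ of the $s^2$ vertices with at least $j$ common red neighbours in $N$. This needs $|N|$ to be at least about $q^t$, and Painter can increase the requirement by giving red slightly less than its share.

Instead, we select only $s - g$ of the $s^2$ vertices in this way, where $g$ is a large multiple of $\log s$. The remaining $t - s + g$ are found after the $j$ vertices have been chosen. This leaves enough room to absorb any bias against red which is too small to produce a $K_{s,t}$ in another colour.

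\begin{theorem} \label{Main}
There is a constant $C$ such that, for all $2 \leq s \leq t$,
\[\tilde{r}_q(K_{s,t}) \leq C s^{2 - 2/q} q^s (t - s + \log s).\]
\end{theorem}

\begin{proof}
If $t \geq 2s$, then $t \leq 2(t-s)$ and the result follows from Theorem \ref{OneSide}. We may therefore assume that $s \leq t < 2s$ and, by increasing $C$, that $s$ is large. Let
\[g = \lceil (4q+5) \log_q s \rceil, \qquad h = t - s + g, \qquad j = \left\lfloor \log_q \frac{s^2}{4h} \right\rfloor, \qquad x = \frac{4 \log s}{s}.\]
Since $1 \leq h \leq 2s$, we have $1 \leq j \leq 2 \log_q s$. Moreover,
\begin{equation} \label{Choice}
4h \leq q^{-j} s^2 \leq 4qh.
\end{equation}

By Theorem \ref{OneSide}, Builder can force a monochromatic $K_{s-j,s^2}$. Suppose that it is red, and that its parts are $S$ and $M$, with $|S| = s-j$ and $|M| = s^2$. Builder then takes a set $N$ of $q^{s-j}$ new vertices and draws every edge between $M$ and $N$. By (\ref{Choice}), the number of edges used in the two stages is
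\[O\left(s^{2-2/q} q^{s-j} s^2\right) + q^{s-j} s^2 = O\left(s^{2-2/q} q^s h\right).\]
As $h = t - s + O(\log s)$, this is within the stated bound. It remains to show that there is now a monochromatic $K_{s,t}$. Note that $|N| \geq q^s/s^2$.

Suppose first that some colour has density at least $(1+x)/q$ between $M$ and $N$. By Lemma \ref{KST} and (\ref{Exp}), some $s$ vertices of $M$ have at least
\[|N|\, q^{-s} \left(1 + x - \frac{q}{s}\right)^s \geq s^{-2} \exp(4 \log s - q - 1) = e^{-q-1} s^2 \geq t\]
common neighbours in that colour, and we are done.

Otherwise every colour has density less than $(1+x)/q$. The red density is then at least
\[1 - (q-1)\frac{1+x}{q} = p + \frac{x}{q}, \qquad \mbox{where } p = \frac{1 - qx}{q}.\]
Let $N'$ be the set of vertices of $N$ with at least $p|M|$ red neighbours in $M$. The red density is at most $p + |N'|/|N|$, so
\[|N'| \geq \frac{x}{q}|N| \geq \frac{q^s}{s^3}.\]

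We apply Lemma \ref{KST} to the red graph with $A = M$, $B = N'$ and $r = s-g$. This gives a set $T \subseteq M$ of size $s-g$ whose common red neighbourhood $N''$ in $N'$ satisfies
\begin{eqnarray*}
|N''| & \geq & \frac{q^s}{s^3}\, q^{g-s} \left(1 - qx - \frac{q}{s}\right)^{s}\\
& \geq & q^g s^{-3} \exp(-4q \log s - q - 1) \;\geq\; e^{-q-1} s^2 \;\geq\; s.
\end{eqnarray*}
Here the second inequality is (\ref{Exp}) and the third holds because $q^g \geq s^{4q+5}$.

Each vertex of $N''$ lies in $N'$, so it has at least $p s^2 - s$ red neighbours in $M \setminus T$. The red density between $N''$ and $M \setminus T$ is therefore at least $p - 1/s$. We apply Lemma \ref{KST} once more, this time with $A = N''$, $B = M \setminus T$ and $r = j$. It gives a set $J \subseteq N''$ of size $j$ whose common red neighbourhood $T'$ in $M \setminus T$ satisfies
\[|T'| \geq (s^2 - s)\, q^{-j} \left(1 - qx - \frac{q(j+1)}{s}\right)^j.\]
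Since $j(qx + q(j+1)/s) = O(\log^2 s / s)$, the last factor is at least $1/2$. Using (\ref{Choice}), we conclude that
\[|T'| \geq \frac{q^{-j} s^2}{4} \geq h.\]

The set $S$ is joined in red to all of $M$, and $J$ is joined in red to both $T$ and $T'$. So every edge between $S \cup J$ and $T \cup T'$ is red. As $|S \cup J| = s$ and $|T \cup T'| \geq (s - g) + h = t$, we have a red $K_{s,t}$.
\end{proof}

Theorem \ref{IntroSpec} is the case $q = 2$.

\section{Comparison with size Ramsey numbers}

\noindent{\bf Proof of Theorem \ref{IntroMain}.}\hspace{1mm}
Let $u = 1 - s/t$, so that $0 \leq u < 1$. Dividing the bound of Theorem \ref{IntroSpec} by the lower bound in (\ref{Size}), we find that, for some absolute constant $C'$,
\[\frac{\tilde{r}(K_{s,t})}{\hat{r}(K_{s,t})} \leq C'\, \frac{s\,(t - s + \log s)}{s^{2-s/t}\, t} = C' s^{-u} \left(u + \frac{\log s}{t}\right).\]
The function $u s^{-u}$ is largest at $u = 1/\log s$, where it equals $1/(e \log s)$. Also $(\log s)/t \leq (\log s)/s \leq 1/\log s$. The ratio is therefore at most $2C'/\log s$.

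If $t = s$, then $u = 0$ and the ratio is at most $C' (\log s)/s$. If $t \geq s \log s$, then $s^{-u} = s^{s/t}/s \leq e/s$ and the ratio is at most $2eC'/s$.
\hfill$\Box$\medskip

For more colours we use the counting argument of Erd\H{o}s and Rousseau \cite{ER93}. In the form given in \cite[Section 2]{CFW}, it shows that if $s \geq 2$ and $t \geq s+2$, then a graph with $m$ edges contains at most $(8e^2 m/(st))^t$ copies of $K_{s,t}$.

\medskip\noindent{\bf Proof of Theorem \ref{IntroColours}.}\hspace{1mm}
We may assume that $t \geq 4$. Let $s = t - 2$ and colour the edges of a graph with $m$ edges uniformly at random with $q$ colours. The expected number of monochromatic copies of $K_{s,t}$ is at most
\[q \left(\frac{8 e^2 m}{s\, t\, q^s}\right)^t,\]
which is less than one if $m < s\,t\,q^{s-1}/(8e^2)$. Since $K_{t,t}$ contains $K_{s,t}$, it follows that
\[\hat{r}_q(K_{t,t}) \geq \frac{(t-2)\, t\, q^{t-3}}{8e^2}.\]
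Theorem \ref{Main} gives $\tilde{r}_q(K_{t,t}) = O(t^{2-2/q} q^t \log t)$, and the result follows on dividing.
\hfill$\Box$\medskip

\section{Conclusion}

The proof of Theorem \ref{OneSide} works because each opening step provably reduces the size of the final host by a constant factor. For cliques, the analogous statement would be a lower bound on the ratio of nearby Ramsey numbers, valid for every $t$. As explained in \cite{C09}, no such bound is available, and our argument does not avoid the need for one.

For complete bipartite graphs, what remains is to find the true size of the gain. Painter can always follow a fixed colouring of a complete graph, assigning its vertices in the order that Builder first uses them, so $\tilde{r}(G) \geq r(G)/2$. A random colouring shows that $r(K_{s,t}) \geq c\, 2^s t$ once $t$ exceeds a large constant multiple of $s^2$. In this range we therefore have
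\[c\, 2^s t \leq \tilde{r}(K_{s,t}) \leq C s\, 2^s t\]
for suitable constants $c, C > 0$, while $\hat{r}(K_{s,t})$ has order $s^2\, 2^s t$.

\begin{problem}
Determine the order of magnitude of $\tilde{r}(K_{s,t})$ when $t$ is sufficiently large in terms of $s$. Is it $s^{1-o(1)}\, 2^s t$?
\end{problem}

Our bound on the ratio $\tilde{r}(K_{s,t})/\hat{r}(K_{s,t})$ is weakest when $t - s$ is about $s/\log s$, and it would be good to know whether this reflects the truth.

\begin{problem}
Is there an $\epsilon > 0$ such that $\tilde{r}(K_{s,t}) \leq s^{-\epsilon}\, \hat{r}(K_{s,t})$ for all large $s$ and all $t \geq s$?
\end{problem}

\end{document}
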